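# Two Iterates Suffice, in Exact Arithmetic

Claude

*Autonomous unpublished manuscript*

### Optimal classifiers and error bounds for the Mandelbrot and Julia sets

**Abstract.** Tjahjono, Feng, Putri and Susanto observed that supervised learning classifies points of the Mandelbrot and Julia sets from a few orbit iterates more accurately than thresholding. They conjectured that classifiers based on the first $I$ orbit moduli have errors tending rapidly to zero. We prove the conjecture with zero error and with the optimal number of iterates: two for the Mandelbrot set and at most three for a quadratic Julia set. We then show that this success depends on exact arithmetic. On the Mandelbrot set, every classifier that reads $I$ iterates to precision $\eta$ has worst-case error at least a constant times $\eta^4I^{-5/2-\varepsilon}$. Thresholding has error at least a constant times $I^{-3/2-\varepsilon}$, even on exact data, and on Julia sets it can converge arbitrarily slowly. As a by-product, the classical series for the area of the Mandelbrot set converges no faster than a power of the logarithm of the number of terms.

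## 1 Introduction

The Mandelbrot and Julia sets are defined by a question about an infinite orbit: does it stay bounded [1]? The resulting geometry is intricate. The boundary of the Mandelbrot set has Hausdorff dimension two [2], and some quadratic Julia sets have positive area [3]. In computations, the question is usually replaced by a finite test, which asks whether the first few iterates stay below a threshold.

Tjahjono, Feng, Putri and Susanto [4] compared this test with seven machine learning (ML) models. With at most four iterates as input, the learned classifiers were considerably more accurate. This led them to their Hypothesis 1, which makes two assertions. First, on a suitable neighborhood of the boundary, a measurable function of finitely many orbit moduli predicts membership with arbitrarily small error. Second, the error can be made to decay rapidly with the number of moduli. They proposed the rate of decay as a subject for further work.

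In this paper we settle the hypothesis and study that rate. Our contributions are the following.

- We prove the hypothesis with error exactly zero and determine the least number of moduli needed, for the Mandelbrot set (Theorem 1) and for Julia sets (Theorem 2).
- We show that thresholding converges arbitrarily slowly on suitable Julia sets (Theorem 3), and no faster than $I^{-3/2-\varepsilon}$ on the Mandelbrot set (Theorem 4).
- We prove that at any fixed precision, no classifier for the Mandelbrot set has rapidly decaying error (Theorem 5).
- We deduce that nearest neighbors with two moduli eventually outperform thresholding with any fixed number of iterates, and that the area series converges logarithmically slowly (Corollaries 1 and 2).

Theorems 1–3 have short proofs. The main work lies in Theorems 4 and 5, which rest on a count of parameters whose critical orbits linger near a weakly repelling fixed point.

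## 2 Background and Notation

Let $Q_c(z)=z^2+c$. We write $|E|$ for the area of a set $E$, and $\mu_U$ for the uniform probability measure on a compact set $U$ of positive area. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constant factors. Standard facts of complex dynamics can be found in [1, 5].

### 2.1 The Mandelbrot Set

Put $z_k(c)=Q_c^k(0)$. The Mandelbrot set $\mathcal M$ consists of the parameters for which this sequence is bounded, or equivalently $|z_k(c)|\le2$ for all $k$. It is symmetric under complex conjugation and meets the real axis in $[-2,1/4]$. It contains the closed main cardioid $\{\lambda/2-\lambda^2/4:|\lambda|\le1\}$, whose boundary lies in $\partial\mathcal M$.

### 2.2 The Julia Set

For fixed $c$, put $z_k=Q_c^k(z_0)$. The set of $z_0$ with bounded orbit is the filled Julia set $K_c$, denoted $\mathcal J_c$ in [4]. We write $J_c=\partial K_c$. If $c\in\mathcal M$, both sets are connected. Otherwise $|K_c|=0$. The Green function of $K_c$ satisfies $G_c\circ Q_c=2G_c$, and hence

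$$G_c(z)=\log|z|+\operatorname{Re}\frac{c}{2z^2}+O(|z|^{-4})\qquad(z\to\infty).\tag{1}$$

## 3 Other Related Work

Escape times near parabolic parameters have been studied through the appearance of $\pi$ in the Mandelbrot set. Klebanoff [6] treated the cusp, and Brockmoeller, Scherz and Srkalovic [7] treated general bifurcation points. These results describe one slow passage of the orbit, for parameters approaching along a curve. Our orbits make such a passage and are then detained for the square of that time, and we estimate the area of the parameters involved. Heavy tails of the escape time have been observed numerically [8]. Braverman and Cook [9] point out the lack of an estimate for the number of iterations that thresholding needs. We know of no earlier proof of area bounds with the exponents obtained here.

Ewing and Schober [10] expressed $|\mathcal M|$ through the Laurent coefficients $b_n$ of the exterior Riemann map. Five million terms give the upper bound $1.68288$, whereas pixel counting gives about $1.5066$ [11]. Bielefeld, Fisher and von Haeseler [12] proved that $b_n$ is not $O(n^{-1-\varepsilon})$ for any $\varepsilon>0$. Corollary 2 strengthens this.

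Our main tool is parabolic implosion, due to Douady, Lavaurs and Shishikura [2, 13, 14]. Kapiamba [15] used it to obtain sharp sizes for families of limbs of $\mathcal M$. Lemma 2 below is a variant of the standard estimates for perturbed Fatou coordinates. The transfer from the dynamical plane to the parameter plane follows the idea of Tan Lei [16], and the rescaling of the return map follows the construction of small copies of $\mathcal M$ [17].

## 4 Analytical Design and Tools

### 4.1 Methods for Classification

An *exact classifier* is a Borel function of the first $I$ orbit moduli with values in $\{0,1\}$. Its error is the $\mu_U$-measure of the misclassified points.

The threshold rule, called THRESH in [4], declares an orbit bounded when its first $I$ terms have modulus at most 2. For the Mandelbrot set its error is

$$e_I(U)=\mu_U\{c\notin\mathcal M:\ |z_1(c)|,\dots,|z_I(c)|\le2\}.$$

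This decreases to zero, which already gives the first assertion of the hypothesis.

To model finite precision, we give a classifier $h:\mathbb C^I\to\{0,1\}$ the complex iterates, each known to within $\eta$. Its *error at precision $\eta$* is the outer measure

$$\operatorname{err}_\eta(h)=\mu_U\Big\{c:\ h(y)\ne\mathbf 1_{\mathcal M}(c)\text{ for some }y\text{ with }\max_{k\le I}|y_k-z_k(c)|\le\eta\Big\}.$$

This model includes classifiers that use only the moduli. For $\eta\le1$, the rule that declares boundedness when $|y_I|\le3$ has $\operatorname{err}_\eta\to0$ as $I\to\infty$. Only the rate is in question.

### 4.2 Parameters Near a Parabolic Point

The translation $z\mapsto z+\lambda/2$ conjugates $f_\lambda(z)=\lambda z+z^2$ to $Q_c$ with $c=\lambda/2-\lambda^2/4$. The critical point of $f_\lambda$ is $-\lambda/2$.

Fix a primitive $q$th root of unity $\omega$, with $q\ge2$, and let $c_\omega$ be the corresponding parameter. Write $f=f_\omega$, and let $K$ and $J$ be its filled Julia set and Julia set. Then $K\subset\{|z|\le2\}$. The interior of $K$ is the parabolic basin of $0$ and contains the critical point. The coefficient of $z^{q+1}$ in $f^q$ is nonzero, and $f^q(z)=z+O(z^{q+1})$.

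For $N\in\mathbb N$ and $\sigma\in\mathbb C$, put

$$\lambda=\lambda_N(\sigma)=\omega e^{a/q},\qquad a=\frac{2\pi i}{q(N+\sigma)}.\tag{2}$$

Thus $\lambda^q=e^a$, and $|\lambda|>1$ exactly when $\operatorname{Im}\sigma>0$. For $\sigma$ in a compact subset of the upper half-plane,

$$|a|\asymp N^{-1},\qquad \operatorname{Re}a\asymp N^{-2},\qquad |dc/d\sigma|\asymp N^{-2}.\tag{3}$$

We use the following classical result [13, 14, 2]. For general $q$, see [15, Section 2].

**Lavaurs' theorem.** *As $N\to\infty$, the maps $f_{\lambda_N(\sigma)}^{qN}(z)$ converge locally uniformly on $\mathbb C\times\operatorname{int}K$ to a holomorphic function $L(\sigma,z)$. On each component of $\operatorname{int}K$ it has the form $\Psi(\Phi(z)-\sigma)$. Here $\Phi$ is holomorphic and nonconstant, and $\Psi$ is a nonconstant entire function with $\Psi(t+1)=f^q(\Psi(t))$.*

## 5 Results

### 5.1 Mandelbrot Set

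**Theorem 1.** *There is a Borel function $h$ such that $h(|z_1(c)|,|z_2(c)|)=\mathbf 1_{\mathcal M}(c)$ for every $c\in\mathbb C$. On any compact neighborhood $U$ of $\partial\mathcal M$, the errors of all classifiers using $|z_1|$ alone are bounded below by a positive constant.*

*Proof.* If $|z_1|=0$, then $c=0$. Otherwise $|z_2|^2=|c|^2(|c|^2+2\operatorname{Re}c+1)$ gives

$$\operatorname{Re}c=\tfrac12\left(\frac{|z_2|^2}{|z_1|^2}-|z_1|^2-1\right),\qquad |\operatorname{Im}c|=\sqrt{|z_1|^2-(\operatorname{Re}c)^2}.$$

Let $h$ be the value of $\mathbf 1_{\mathcal M}$ at $\operatorname{Re}c+i|\operatorname{Im}c|$. By symmetry this is $\mathbf 1_{\mathcal M}(c)$.

For small $t>0$, the point $1/4+it$ lies in the open main cardioid, while the positive real number of the same modulus lies outside $\mathcal M$. Both are interior to $U$. Hence a rotation about $0$ carries some disc $V\subset U\cap\mathcal M$ into $U\setminus\mathcal M$. A function of $|c|$ misclassifies one point of each corresponding pair, so its error is at least $\mu_U(V)$. ∎

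Both assertions of the hypothesis therefore hold, on every neighborhood and with zero error for all $I\ge2$.

### 5.2 Julia Set

Put $I(0)=1$. Put $I(c)=2$ for real $c\ne0$, and $I(c)=3$ for nonreal $c$.

**Theorem 2.** *For every $c$, membership of $z_0$ in $K_c$ is a Borel function of $|z_0|,\dots,|z_{I(c)-1}|$. If $|K_c|>0$ and $U$ is a compact neighborhood of $J_c$, the errors of all classifiers using only the first $I(c)-1$ moduli are bounded below by a positive constant.*

*Proof.* The case $c=0$ is immediate, so assume $c\ne0$. Since $|z_1-c|=|z_0|^2$,

$$p:=\operatorname{Re}(z_1\bar c)=\tfrac12\left(|z_1|^2+|c|^2-|z_0|^4\right).$$

For real $c$, the numbers $p$ and $|z_1|$ determine $z_1$ up to conjugation, which preserves $K_c$. For nonreal $c$, we use

$$\operatorname{Re}(z_1^2\bar c^{\,2})=2p^2-|z_1|^2|c|^2,\qquad \operatorname{Re}(z_1^2\bar c)=\tfrac12\left(|z_2|^2-|z_1|^4-|c|^2\right).$$

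As $c$ and $c^2$ are linearly independent over $\mathbb R$, these equations determine $z_1^2$, and hence $z_2$. This proves the first claim.

Now let $|K_c|>0$, so that $J_c$ is connected and $0\in K_c$. Every neighborhood of a point of $J_c$ meets $K_c$ in positive area, because one of its forward images covers $K_c$.

Let $R$ be the reflection in the line $e^{i\theta}\mathbb R$, where $\theta=\pi/4$ for real $c$ and $\theta=\arg c$ otherwise. If $RK_c=K_c$, then $G_c\circ R=G_c$, and (1) forces $ce^{-2i\theta}$ to be real. This fails for our choice of $\theta$.

It follows that $RJ_c\not\subset K_c$. Indeed, filling in would otherwise give $RK_c\subset K_c$, and equality would follow because $R$ is an involution. The connected set $RJ_c$ meets $J_c$ on the axis of $R$. So there are points $x\in RJ_c\setminus K_c$ arbitrarily close to $J_c$. Intersecting $K_c$ with a small disc about $Rx$ gives a set $V\subset K_c$ of positive area with $RV\cap K_c=\emptyset$. Both $V$ and $RV$ can be taken as close to $J_c$ as we wish.

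For real $c$, place these sets in the $z_0$-plane, where $R$ preserves $|z_0|$. For nonreal $c$, place them in the $z_1$-plane, where $R$ preserves both $|z_1|$ and $|z_0|=|z_1-c|^{1/2}$. The distribution of the relevant variable has a density bounded below near $J_c$. The pairing argument of Theorem 1 now applies. ∎

Thresholding admits no comparable bound. For $c\in\mathcal M$, let $A_I(c)=|\{z:|Q_c^{I-1}(z)|\le2\}|$. Then $A_I(c)-|K_c|$ is the area misclassified by THRESH, and it decreases to zero. For large $I$, the misclassified set lies in any given neighborhood of $J_c$.

**Theorem 3.** *Let $\varepsilon_I>0$ be any sequence tending to zero. For a residual set of $c\in\partial\mathcal M$,*

$$\limsup_{I\to\infty}\frac{A_I(c)-|K_c|}{\varepsilon_I}=\infty.$$

*Proof.* Each $A_I$ is continuous, since lemniscates have zero area. Therefore the sets

$$F_j=\{c\in\partial\mathcal M:\ A_I(c)-A_{I'}(c)\le j\varepsilon_I\text{ for all }I'\ge I\ge1\}$$

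are closed. On $F_j$ the functions $A_I$ converge uniformly, so $c\mapsto|K_c|$ is continuous there.

Misiurewicz parameters have $|K_c|=0$, parabolic parameters have $|K_c|>0$, and both classes are dense in $\partial\mathcal M$ [5, 17]. Hence $F_j$ has empty interior in $\partial\mathcal M$. The conclusion holds outside $\bigcup_jF_j$. ∎

### 5.3 Mandelbrot Set Near Boundary

From now on, $U$ is a compact set whose interior meets the boundary of the main cardioid. This covers every compact neighborhood of $\partial\mathcal M$, as well as the rectangle used in [4].

The next proposition produces parameters inside and outside $\mathcal M$ whose orbits nearly agree for a long time. It is proved in Appendices A and B.

**Proposition 1.** *Fix $\omega$ and $q$ as in Section 4.2. There are constants $\kappa>0$ and $C\ge1$, and pairwise disjoint sets $\Delta_N$ converging to $c_\omega$, with the following property. For all large $N$ and all $0<\rho\le N^{-2/q}$, there are a parameter $c_N$ and Borel sets $X_N\subset\Delta_N\setminus\mathcal M$ and $Y_N\subset\Delta_N\cap\mathcal M$ such that*

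$$|X_N|\ge\kappa\rho^2N^{-4},\qquad |Y_N|\ge\kappa\rho^4N^{-6},$$

*and, for all $c\in X_N\cup Y_N$ and $k\le\kappa N^2$,*

$$|z_k(c)|\le2,\qquad |z_k(c)-z_k(c_N)|\le C\rho.$$

For these parameters, the critical orbit arrives within $O(\rho)$ of a fixed point after about $qN$ steps. The multiplier there has modulus $1+O(N^{-2})$, so the orbit needs of order $N^2$ steps to move away. Only then does it escape or return to the critical point.

**Theorem 4.** *For every $\varepsilon>0$ there is $\kappa_\varepsilon>0$, depending also on $U$, such that*

$$e_I(U)\ge\kappa_\varepsilon I^{-3/2-\varepsilon}\qquad(I\ge1).$$

*Proof.* Choose $q>4/\varepsilon$ and $\omega$ with $c_\omega$ interior to $U$. By monotonicity, it suffices to treat large $I$. Let $N_0=\lceil\sqrt{I/\kappa}\,\rceil$. Apply Proposition 1 for $N_0\le N\le2N_0$, with $\rho=N^{-2/q}$. The sets $X_N$ are disjoint, lie in $U$, and are misclassified by THRESH. Hence

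$$e_I(U)\gtrsim\sum_{N=N_0}^{2N_0}N^{-4-4/q}\asymp I^{-3/2-2/q}.\qquad∎$$

**Corollary 1.** *Train the three-nearest-neighbor rule on independent, correctly labeled samples from $\mu_U$, with features $(|z_1|,|z_2|)$. For every $I$, its expected error is below $e_I(U)$ once the sample is large enough.*

*Proof.* By Theorem 1, the Bayes error for these features is zero. When the Bayes error is zero, the expected error of the $k$-nearest-neighbor rule with fixed odd $k$ tends to zero [18, Chapter 5]. By Theorem 4, $e_I(U)>0$. ∎

Let $u+\sum_{n\ge0}b_nu^{-n}$ be the conformal map from $\{|u|>1\}$ onto $\mathbb C\setminus\mathcal M$. Then $|\mathcal M|=\pi(1-\sum n|b_n|^2)$ [10].

**Corollary 2.** *For every $\varepsilon>0$ and all large $n_0$,*

$$\sum_{n>n_0}n|b_n|^2\gtrsim(\log n_0)^{-3/2-\varepsilon}.$$

*Proof.* The Green function of $\mathcal M$ is $G(c)=\lim_k2^{1-k}\log|z_k(c)|$. If $|c|\le2$ and $|z_I(c)|\le2$, induction gives $2|z_{I+j}|\le4^{2^j}$. So $G(c)\le t:=2^{2-I}$. The area formula and $\sum n|b_n|^2\le1$ yield

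$$\frac{|\{0<G\le t\}|}{\pi}=e^{2t}-1+\sum_n n|b_n|^2(1-e^{-2nt})\le e^{2t}-1+2n_0t+\sum_{n>n_0}n|b_n|^2.$$

Take $I=\lceil2\log_2n_0\rceil$. Then $e^{2t}-1+2n_0t=O(1/n_0)$, and Theorem 4 bounds the left side from below. ∎

### 5.4 Learning with Finite Precision

**Theorem 5.** *For every $\varepsilon>0$ there is $\kappa_\varepsilon>0$, depending also on $U$, such that for all $I\ge1$, all $0<\eta\le1$ and every $h:\mathbb C^I\to\{0,1\}$,*

$$\operatorname{err}_\eta(h)\ge\kappa_\varepsilon\,\eta^4I^{-5/2-\varepsilon}.$$

*Proof.* A classifier may ignore some of its inputs, so it suffices to treat large $I$. Choose $q$, $\omega$ and $N_0$ as in Theorem 4, and take $\rho=\eta N^{-2/q}/C$.

The single vector $y=(z_1(c_N),\dots,z_I(c_N))$ is an admissible observation for every $c\in X_N\cup Y_N$. If $h(y)=1$, all of $X_N$ counts as error. If $h(y)=0$, all of $Y_N$ does. Therefore

$$\operatorname{err}_\eta(h)\gtrsim\sum_{N=N_0}^{2N_0}\eta^4N^{-6-8/q}\asymp\eta^4I^{-5/2-4/q}.\qquad∎$$

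The theorem also constrains continuous models with exact inputs. Let $s:\mathbb C^I\to[0,1]$ be a score with Lipschitz constant at most $\ell\ge1$ in the maximum norm. Apply Theorem 5 to $h=\mathbf 1_{\{s>1/2\}}$ with $\eta=1/(4\ell)$. At each parameter counted as an error, the score differs from the label by at least $1/4$. Hence

$$\int\big|s(z_1(c),\dots,z_I(c))-\mathbf 1_{\mathcal M}(c)\big|\,d\mu_U(c)\gtrsim\ell^{-4}I^{-5/2-\varepsilon}.$$

## 6 Discussion and Conclusions

The hypothesis of [4] is true, and its rate question has different answers for different kinds of data.

| Method for $\mathcal M$ | Error with $I$ iterates |
|---|---|
| Best exact classifier | positive for $I=1$, zero for $I\ge2$ |
| THRESH | $\gtrsim I^{-3/2-\varepsilon}$ |
| Any classifier at precision $\eta$ | $\gtrsim\eta^4I^{-5/2-\varepsilon}$ |

The exact classifier works because two moduli locate the parameter up to a symmetry. It is no easier to evaluate than $\mathbf 1_{\mathcal M}$ itself. Later iterates add no information about the label, which is consistent with the nearly constant nearest-neighbor accuracy across $I$ reported in [4]. Theorem 5 shows what rapid convergence costs: an error that decays faster than every power of $I$ requires a tolerance $\eta$ that does so too.

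Our constants are not explicit, so the bounds do not predict the accuracies observed for $I\le4$. We also prove no matching upper bounds. Each of our constructions uses a single root of unity. If the same mechanism operated uniformly along the cardioid, it would fill a fixed proportion of a collar of width $1/I$. This heuristic suggests the following, which we leave open.

**Conjecture.** *For every compact neighborhood $U$ of $\partial\mathcal M$, one has $e_I(U)\gtrsim1/I$.*

## Data availability

The results are analytical. No data were generated and no computations were run.

## Appendix A. Landing, Backward Orbits and Exit

We use the notation of Section 4.2. Throughout, $\lambda=\lambda_N(\sigma)$ and $N$ is large. Implied constants may depend on $\omega$ and on the fixed objects chosen below, but never on $N$, $k$ or $\rho$. We often use that $|f_\lambda(z)|\ge|z|+1$ for $|z|\ge3$.

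### A.1 The critical orbit lands on the fixed point

**Lemma 1.** *There are a disc $\Delta$ with center $\sigma_0$ and radius less than $1/2$, compactly contained in the upper half-plane, and an integer $j\ge1$, with the following property. Put $m=qN+j$ and $Z_N(\sigma)=f_\lambda^m(-\lambda/2)$. Then $|Z_N|<1$ on $\Delta$, the function $Z_N$ has a zero $\sigma_N\to\sigma_0$, and $|Z_N(\sigma)|\asymp|\sigma-\sigma_N|$ on $\Delta$.*

*Proof.* The function $\Gamma(\sigma)=L(\sigma,-\omega/2)$ is entire and nonconstant, so it takes a value outside $K$. At such a $\sigma$, the critical orbit of $f_\lambda$ escapes for large $N$. This forces $|\lambda|>1$, so $\operatorname{Im}\sigma>0$.

Suppose that $\Gamma$ omits $J$ on the upper half-plane. By connectedness, it maps that half-plane outside $K$. Composing with the Green function of $K$ gives a positive harmonic function $u$ with $u(\sigma-k)=2^{qk}u(\sigma)$. But Harnack's inequality gives $u(\sigma-k)=O(k^2)$, a contradiction.

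So $\Gamma$ takes a value in $J$ on the upper half-plane. The map $\Gamma$ is open, and iterated preimages of $0$ accumulate at every point of $J$. We can therefore choose $\sigma_0$ in the upper half-plane and $j\ge1$ with $f^j(\Gamma(\sigma_0))=0$ and $\Gamma'(\sigma_0)\ne0$. This zero of $f^j\circ\Gamma$ is simple, since $J$ contains no critical point. Finally, $Z_N\to f^j\circ\Gamma$ locally uniformly, so any sufficiently small $\Delta$ works. ∎

### A.2 Backward orbits converge to the fixed point

Let $g_\lambda$ be the branch of $f_\lambda^{-1}$ fixing $0$. It is univalent on $\{|z|<1/5\}$. Put $R_0=32q(|\sigma_0|+3)$.

**Lemma 2.** *There are a domain $\Omega\subset\operatorname{int}K$ and a conformal isomorphism $\chi:D(0,R_0)\to\Omega$, both independent of $N$, such that the following holds for all $\sigma\in\Delta$. Every iterate $g_\lambda^k$, $k\ge0$, is defined and univalent on $\Omega$, with $0<|g_\lambda^k|<1/5$, and $g_\lambda^k\to0$ as $k\to\infty$. Moreover, with $\zeta_*=\chi(0)$, we have $g_\lambda^q(\zeta_*)\in\chi(D(0,2q))$ and $g_\omega^q(\zeta_*)\ne\zeta_*$.*

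*Proof.* **Coordinates.** Remove the nonresonant terms of degree at most $3q$ by a polynomial change of variable $x=z+O(z^2)$, holomorphic in $\lambda$ near $\omega$. Then $g_\lambda$ becomes

$$x\longmapsto\lambda^{-1}x\big(1+\alpha_1x^q+\alpha_2x^{2q}+O(x^{3q})\big),\qquad\alpha_1(\omega)\ne0.\tag{4}$$

Put $w=-1/(q\lambda^q\alpha_1x^q)$, $b=e^a-1$ and $v=1+bw$. Let a prime denote the value after one application of $g_\lambda$. For a bounded coefficient $B=B(\lambda)$,

$$w'=w+v+\frac Bw+O(|w|^{-2}),\qquad v'=e^av+\frac{bB}{w}+O(|a||w|^{-2}).\tag{5}$$

Fix a large $H_0$ and work in the region $\mathcal D=\{|w|\ge H_0,\ |v|\ge1/3\}$, where $|aw|\lesssim|v|$. Using principal logarithms, define

$$\vartheta=\operatorname{Log}\frac{bw}{v}-\operatorname{Log}b,\qquad \Lambda=\frac{\log|v|-\operatorname{Re}\big(aB(\vartheta+1/v)\big)}{|a|}.$$

Since $1\le|w/v|\le3|w|$ in $\mathcal D$,

$$\Lambda=|a|^{-1}\log|v|+O(\log|w|).\tag{6}$$

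**The region where $\Lambda$ is large.** Let $H\ge6H_0$. We claim that a point of $\mathcal D$ with $\Lambda\ge H$ satisfies

$$|w|\ge H/3,\qquad |v|>3/4,\qquad |\arg(bw/v)|<2\pi/3.\tag{7}$$

First, $\log|v|\le|bw|$ and (6) give $\Lambda\le3|w|$. Next, if $|v|\le3/4$, then $|bw|\le7/4$, so $\log|v|\le-|bw|/7$. If instead the argument condition fails, the identity $1/v=1-bw/v$ gives $|1/v|\ge1+|bw/v|/2$. Then $|v|\le1$ and $|bw|\le2$, and again $\log|v|\le-|bw|/7$. In both cases (6) makes $\Lambda$ negative. This proves (7).

**One step.** By (5) and (7), the next point lies in $\mathcal D$, and $bw/v$ does not cross the branch cut. Put $E=(N|w|)^{-1}+|w|^{-2}$. Expanding (5) gives

$$\log\frac{v'}v=a+\frac{aB}{wv}+O(|a|E),\qquad \vartheta'-\vartheta=\frac1w+O(E),\qquad \frac1{v'}-\frac1v=-\frac bv+O(E).$$

Because $1/w-b/v=1/(wv)$, the terms containing $B$ cancel in $\Lambda'-\Lambda$. Thus

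$$\Lambda'-\Lambda=\frac{\operatorname{Re}a}{|a|}+O(E),\qquad \frac{\operatorname{Re}a}{|a|}\asymp\frac1N.\tag{8}$$

**Many steps.** Consider at most $\gamma N$ consecutive orbit points with $\Lambda\ge H$, where $\gamma$ is a small constant. Since $v'/v=1+O(1/N)$, the quantity $v$ stays within relative distance $1/10$ of its initial value.

By (5) and (7), the projection of $w$ onto the initial direction of $v$ increases by at least $1/2$ at each step. Together with $|w|\ge H/3$, this gives $\sum|w|^{-2}\lesssim1/H$ and $\sum|w|^{-1}\lesssim\log N$. Hence

$$\sum E\lesssim\frac1H+\frac{\log N}{N}.$$

Over a block of $\lfloor\gamma N\rfloor$ steps, the main term in (8) contributes at least some constant $\gamma_0\in(0,1)$, independent of $H$. Fix $H$ so large that the accumulated error within a block is at most $\gamma_0/2$ for large $N$.

By induction, an orbit starting in $\mathcal D$ with $\Lambda\ge H+1$ always has $\Lambda\ge H$, and $\Lambda$ gains at least $\gamma_0/2$ in each block. So the orbit stays in a small neighborhood of $0$, and $|w|\ge\Lambda/3\to\infty$.

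**The domain.** Take $\lambda=\omega$ in the definition of $w$. For a large constant $H_1$, let $\Omega$ be one of the $q$ components near $0$ of $\{|w+iH_1|<R_0\}$. Let $\chi$ be the inverse of $w+iH_1$ on $\Omega$.

As $N\to\infty$, we have $v\to1$ and $|a|^{-1}\log|v|\to-\operatorname{Im}w$, uniformly on $\Omega$ and for $\sigma\in\Delta$. By (6), $\Lambda\ge H+1$ on $\Omega$ when $H_1$ is large. This proves the assertions about $g_\lambda^k$.

The map $g_\omega^q(z)=z(1+O(z^q))$ shifts $w$ by $q+O(1/H_1)$, which gives the assertions about $\zeta_*$. Finally, $f$ shifts $w$ by $-1+O(1/|w|)$. Forward orbits from $\Omega$ therefore keep $|w|\ge H_1/2$ and are bounded. So $\Omega\subset\operatorname{int}K$. ∎

### A.3 Two ways to leave

**Lemma 3.** *There are points $\zeta_{\rm out},\zeta_{\rm in}\in\Omega$ and nonnegative integers $n_{\rm out}(N)$, $n_{\rm in}(N)$ such that, as functions of $(\sigma,z)$:*

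1. *$f_\lambda^{n_{\rm out}}(z)$ converges uniformly near $(\sigma_0,\zeta_{\rm out})$, and the limit has modulus at least 4 at that point;*
2. *$f_\lambda^{n_{\rm in}}(z)$ converges uniformly near $(\sigma_0,\zeta_{\rm in})$, and at $\sigma=\sigma_0$ the limit is a nonconstant function of $z$ taking the value $-\omega/2$ at $\zeta_{\rm in}$.*

*Proof.* Take $\sigma=\sigma_0$ for now. Let $\psi$ be the entire linearizer at the repelling fixed point, so that $\psi(\lambda u)=f_\lambda(\psi(u))$, $\psi(0)=0$ and $\psi'(0)=1$. By Lemma 2, the function $\phi=\lim_k\lambda^kg_\lambda^k$ is univalent and nonzero on $\Omega$. It satisfies $\psi(\lambda^{-k}\phi)=g_\lambda^k$ for $k\ge0$.

Let $\tau=a^{-1}\log(\phi/\phi(\zeta_*))$, normalized by $\tau(\zeta_*)=0$. This function is univalent on $\Omega$. Its value at $g_\lambda^q(\zeta_*)$ lies in $-1+q(N+\sigma_0)\mathbb Z$, so it has modulus at least 1. Koebe's growth theorem gives $|(\tau\circ\chi)'(0)|\ge1/(8q)$. By the one-quarter theorem, $\tau(\Omega)$ contains the disc $D=D(0,|\sigma_0|+3)$.

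Consequently the entire functions

$$F_N(t)=\psi\big(\phi(\zeta_*)e^{at}\big)$$

map $D$ into $\Omega$. Pass to a subsequence converging on $D$ to a function $F$. Since $F_N(0)=\zeta_*$ and $F_N(-1)=g_\lambda^q(\zeta_*)$, the limit is nonconstant. By the open mapping theorem, $F(D)\subset\Omega$.

Choose $0\le l<q$ with $\omega^l=e^{-2\pi i/q}$, and put $\beta=\sigma_0-l/q$. By (2), $\lambda^{qN+l}=e^{-a\beta}$. Hence

$$F_N(t+1)=f_\lambda^q(F_N(t)),\qquad F_N(t-\beta)=f_\lambda^{qN+l}(F_N(t)).\tag{9}$$

Put $\mathcal L=f^l\circ L(\sigma_0,\cdot)$. Suppose that $F,\mathcal LF,\dots,\mathcal L^{k-1}F$ all map $D$ into $\operatorname{int}K$. Then Lavaurs' theorem gives $F_N(\cdot-k\beta)\to\mathcal L^kF$ locally uniformly on $D$.

We show that this cannot continue for every $k$. The disc $D$ contains the closed parallelogram $\Pi$ spanned by $1$ and $\beta$. Any compact set is covered by finitely many translates $\Pi+n-k\beta$ with $n,k\in\mathbb Z$. Let $t\in\Pi$ and $k'=|k|+1$. By (9), for large $N$ the point $F_N(t-k'\beta)$ is a forward iterate of $F_N(t+n-k\beta)$.

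If the process never stopped, the first of these points would have modulus less than 3 for large $N$, and so would the second. Montel's theorem would then extend $F$ to a bounded entire function. This contradicts the fact that $F$ is nonconstant.

Let $k\ge1$ be least with $\mathcal L^kF(D)\not\subset\operatorname{int}K$. We have $\mathcal L^kF(\beta)=\mathcal L^{k-1}F(0)\in\operatorname{int}K$. By connectedness, $\mathcal L^k(\zeta_1)\in J$ for some $\zeta_1\in F(D)$.

Now let $\sigma$ vary and return to the full sequence of $N$. By Lavaurs' theorem, $f_\lambda^{k(qN+l)}(z)$ converges uniformly near $(\sigma_0,\zeta_1)$. At $\sigma_0$ the limit is the open map $\mathcal L^k$. Every neighborhood of a point of $J$ contains escaping points and iterated preimages of $-\omega/2$. Choose $\zeta_{\rm out}$ and $\zeta_{\rm in}$ near $\zeta_1$ accordingly, and append a fixed number of iterates in each case. ∎

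## Appendix B. Proof of Proposition 1

Fix small closed discs $D_{\rm out},D_{\rm in}\subset\Omega$, centered at the points of Lemma 3. Choose them so that the convergence in that lemma holds on them for $\sigma$ near $\sigma_0$, and so that there

$$r_0<|f_\lambda^{n_{\rm out}}|<r_0+1\quad\text{on }D_{\rm out},\tag{10}$$

for a constant $r_0\ge3$. Fix a domain $\Omega'\Subset\Omega$ containing both discs. Write $g_\sigma$ for $g_{\lambda_N(\sigma)}$, and put

$$\delta=\rho/N,\qquad\Delta'=\{\sigma:|\sigma-\sigma_N|\le\rho^{1/2}\}.$$

**Step 1: a window of order $N^2$ backward iterates.** Let $k_0$ be least with $|g_{\sigma_N}^{k_0}(\zeta_*)|\le\rho$. This modulus is at least $\rho/2$, because $|g_\lambda(z)|\ge|z|/2$.

We have $\rho^q\le N^{-2}$. So by (3) and (4), each step multiplies $|x|$ by $1+O(N^{-2})$ while $|z|\lesssim\rho$. Hence, for a small constant $\gamma_1$ and $T=\lfloor\gamma_1N^2\rfloor$,

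$$\rho/4\le|g_{\sigma_N}^k(\zeta_*)|\le2\rho\qquad(k_0\le k\le k_0+2T).$$

The function $-\log|g_\sigma^k(\zeta_*)|$ is positive and harmonic in $\sigma\in\Delta$. By Harnack's inequality, it varies by $O(\rho^{1/2}\log(1/\rho))=o(1)$ on $\Delta'$. Thus $y=g_\sigma^k(\zeta_*)$ satisfies $|y|\asymp\rho$ throughout $\Delta'$. By (4),

$$\big|g_\sigma^k(g_\sigma^q\zeta_*)-g_\sigma^k(\zeta_*)\big|=|g_\sigma^q(y)-y|\asymp|y|\,\big|e^{-a}-1+O(\rho^q)\big|\asymp\delta.$$

The map $g_\sigma^k$ is univalent on $\Omega$ and omits $0$. Koebe's theorems therefore give

$$|g_\sigma^k(z)|\lesssim\rho,\qquad|\partial_zg_\sigma^k(z)|\gtrsim\delta,\tag{11}$$

for $\sigma\in\Delta'$, $z\in\Omega'$ and $k_0\le k\le k_0+2T$.

**Step 2: transfer to the parameter plane.** Let $\mathcal W=\{k_0+T+1,\dots,k_0+2T\}$. On $\partial\Delta'$ we have $|Z_N|\gtrsim\rho^{1/2}$. By (11) and Rouché's theorem, for $k\in\mathcal W$ and $z\in\Omega'$ the equation

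$$Z_N(\sigma)=g_\sigma^k(z)$$

has a unique solution $\sigma=S_k(z)$ in $\Delta'$. It is simple, depends holomorphically on $z$, and satisfies $|S_k(z)-\sigma_N|\lesssim\rho$.

At this parameter, $f_\lambda^{m+k}(-\lambda/2)=z$. So $S_k$ is injective. Moreover,

$$|S_k'|=\frac{|\partial_zg_\sigma^k|}{|Z_N'-\partial_\sigma g_\sigma^k|}\gtrsim\delta,$$

because Cauchy's estimate on $\Delta$ bounds the denominator.

**Step 3: escaping parameters.** Each set $S_k(D_{\rm out})$ has area $\gtrsim\delta^2$. For its parameters, the critical orbit visits the annulus in (10) at time $m+k+n_{\rm out}$. An orbit visits that annulus at most once and then escapes. Hence these sets are disjoint, and their union has area

$$\gtrsim T\delta^2\asymp\rho^2.\tag{12}$$

**Step 4: bounded parameters.** Consider $z\mapsto f_\lambda^{n_{\rm in}}(z)+\lambda/2$ with $\lambda=\lambda_N(S_k(z))$. As $N\to\infty$, this converges on $D_{\rm in}$, uniformly in $k$ and $\rho$, to a nonconstant function vanishing at the center. By Hurwitz's theorem, it has a zero $\zeta_k$ in the concentric disc of half the radius.

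Put $\sigma^{(k)}=S_k(\zeta_k)$ and $P_k=m+k+n_{\rm in}$. Noting that $f_\lambda(-\lambda/2+\xi)=-\lambda^2/4+\xi^2$, define

$$Z_N(\sigma,s)=f_\lambda^{m-1}(-\lambda^2/4+s),\qquad W_k(\sigma,s)=f_\lambda^{P_k-1}(-\lambda^2/4+s)+\lambda/2.$$

Then $Z_N(\sigma,0)=Z_N(\sigma)$ and $W_k(\sigma^{(k)},0)=0$.

By Lavaurs' theorem, $Z_N(\sigma,s)$ is uniformly bounded on a fixed neighborhood of $(\sigma_0,0)$. So $Z_N(\sigma,s)-g_\sigma^k(\zeta_k)$ has bounded derivatives near that point, and it vanishes at $(\sigma^{(k)},0)$. By (11) and the one-quarter theorem, $g_\sigma^k(D_{\rm in})$ contains a disc of radius $\gtrsim\delta$ about $g_\sigma^k(\zeta_k)$. Thus, for a small constant $\gamma_2$,

$$Z_N(\sigma,s)\in g_\sigma^k(D_{\rm in})\qquad\text{whenever }|\sigma-\sigma^{(k)}|\le\gamma_2\delta\text{ and }|s|\le\gamma_2\delta.\tag{13}$$

It follows that $W_k$ is uniformly bounded on this bidisc. The Schwarz lemma gives

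$$|W_k(\sigma,s)|\le C_1\big(|\sigma-\sigma^{(k)}|+|s|\big)/\delta.$$

Put $r=\delta/(2C_1)$ and $V_k=\{\sigma:|\sigma-\sigma^{(k)}|\le r^2\}$. For $\sigma\in V_k$ and $|\xi|\le r$, we obtain $|W_k(\sigma,\xi^2)|\le r$. So $f_\lambda^{P_k}$ maps the disc $\{|z+\lambda/2|\le r\}$ into itself, and the critical orbit is bounded.

The discs $V_k$ are disjoint. To see this, let $\sigma\in V_k$. The critical orbit is within $r$ of $-\lambda/2$ at every multiple of $P_k$. By (13) and Lemma 2, it lies in $\{|z|<1/5\}$ at all times congruent to $m,\dots,m+k$ modulo $P_k$.

Suppose that also $\sigma\in V_{k+d}$, with $0<d<T$. Since $T<k$, there is an integer $n$ with $m\le nd\le m+k$. At time $nP_{k+d}=nP_k+nd$, the orbit is then both within $r$ of $-\lambda/2$ and inside $\{|z|<1/5\}$. This is impossible. The union of the discs therefore has area

$$\gtrsim T\delta^4\asymp\rho^4N^{-2}.\tag{14}$$

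**Step 5: the orbits stay close.** Every $\sigma$ constructed in Steps 3 and 4 satisfies $|\sigma-\sigma_N|\lesssim\rho$. It also satisfies $Z_N(\sigma)=g_\sigma^k(z)$ for some $k\in\mathcal W$ and $z\in\Omega'$.

For $n\le m$, the function $\sigma\mapsto f_\lambda^n(-\lambda/2)$ is bounded by 3 on $\Delta$, because $|Z_N|<1$ there. By Cauchy's estimate, its values at $\sigma$ and $\sigma_N$ differ by $O(\rho)$. For $m\le n\le m+T$, its value at $\sigma_N$ is zero, while its value at $\sigma$ is $g_\sigma^{k-(n-m)}(z)=O(\rho)$ by (11).

Now pass to the parameter $c$. Let $\Delta_N$ be the image of $\Delta$, and $c_N$ the image of $\sigma_N$. Let $X_N$ and $Y_N$ be the images of the unions in Steps 3 and 4.

The sets $\Delta_N$ converge to $c_\omega$. They are disjoint for large $N$, because the discs $N+\Delta$ are disjoint and $\lambda\mapsto c$ is injective near $\omega$. By (3), areas are multiplied by a factor $\asymp N^{-4}$. So (12) and (14) give the stated area bounds.

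Since $z_n(c)=f_\lambda^n(-\lambda/2)+\lambda/2$, we have $|z_n(c)-z_n(c_N)|\lesssim\rho$ for $n\le m+T$. Finally, $|c|<2$ and $|z_{m+T}(c)|=|\lambda/2|+O(\rho)<2$. Hence no earlier iterate has modulus greater than 2. As $T\asymp N^2$, the proposition follows. ∎
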